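\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thmn}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CL}{\mathrm{CL}}
\newcommand{\Ehr}{\operatorname{Ehr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title[Sections of Chainlink Polytopes]{Dissections and Monotonicity for Sections of Chainlink Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kantarc\i{} O\u{g}uz, \"Ozel and Ravichandran proved that complementary sections of a chainlink polytope have the same Ehrhart quasi-polynomial when the link number is at most half of every part. We strengthen this in two ways. First, either section can be cut into finitely many pieces and reassembled into the other by explicit isometries of the integer lattice. Second, when there are at least three parts, the Ehrhart function of a section increases weakly as the section moves towards the middle. This answers their question on the number of modes. We also give every circular fence a polyhedral model with symmetric sections, and show that the bound on the link number is sharp.
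\end{abstract}

\maketitle

\section{Introduction}

A chainlink polytope is a box from which some wedges have been removed in a cyclic pattern. Our subject is the way its parallel sections compare with one another. For a composition $\bar a=(a_1,\ldots,a_s)$ of $n$ and a real number $l\ge 0$, the \emph{chainlink polytope} with \emph{link number} $l$ and its \emph{sections} are
\begin{align*}
\CL(\bar a,l)&=\{x\in\R^s \mid 0\le x_i\le a_i,\ x_i-x_{i+1}\le a_i-l \text{ for all } i\},\\
\CL^t(\bar a,l)&=\CL(\bar a,l)\cap\{x_1+\cdots+x_s=t\}.
\end{align*}
Indices are always read modulo $s$. We write $\Ehr(P;k)=\#(kP\cap\Z^s)$ for positive integers $k$, and call two rational polytopes \emph{Ehrhart-equivalent} if these functions agree.

The polytopes were introduced by Kantarc\i{} O\u{g}uz, \"Ozel and Ravichandran. Their main theorem \cite[Theorem 1]{KOR} says that $\CL^t(\bar a,l)$ and $\CL^{n-t}(\bar a,l)$ are Ehrhart-equivalent whenever $l$ and $t$ are integers and $2l\le\min_i a_i$. The two sections need not be isomorphic. Our first result shows that they are nevertheless made of the same pieces. By a \emph{polyhedral set} we mean a bounded Boolean combination of finitely many half-spaces.

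\begin{thmn}\label{thm:cut}
Let $\bar a$ be a composition of $n$ and let $l\ge0$ be a real number with $2l\le\min_i a_i$. There is an explicit bijection $\Phi$ from $\CL(\bar a,l)$ to itself, and a partition of $\CL(\bar a,l)$ into finitely many polyhedral sets, on each of which $\Phi$ has the form
\[
\Phi(x)=v-(x_{\sigma(1)},\ldots,x_{\sigma(s)}),\qquad \sigma\in S_s,\quad v\in\Z^s,\quad v_1+\cdots+v_s=n.
\]
Hence, for every real $t$, the sections $\CL^t(\bar a,l)$ and $\CL^{n-t}(\bar a,l)$ are equidecomposable by Euclidean isometries that preserve $\Z^s$. If $l$ and $t$ are rational, the pieces may be taken to be relatively open rational simplices.
\end{thmn}

Our second result compares sections that are not complementary.

\begin{thmn}\label{thm:mono}
Let $\bar a$ be a composition of $n$ with $s\ge3$ parts and let $l$ be a positive integer with $2l\le\min_i a_i$. If $t,t'$ are integers with $|t-n/2|\ge|t'-n/2|$, then
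\[
\Ehr(\CL^t(\bar a,l);k)\le \Ehr(\CL^{t'}(\bar a,l);k)\qquad\text{for all }k\ge1.
\]
In particular, the sequence $r_t=\#(\CL^t(\bar a,l)\cap\Z^s)$, $0\le t\le n$, is unimodal.
\end{thmn}

Taking $t'=n-t$ gives back the equality of \cite{KOR}. For volumes, the inequality follows from that equality and the Brunn--Minkowski theorem. Lattice points are more delicate, and the statement is false for $s=2$. For instance, $\CL((4,4),2)$ gives the sequence $1,2,3,2,3,2,3,2,1$. We determine all the exceptions in Proposition~\ref{prop:two}.

\begin{rmk}
It was observed in \cite{KOR} that symmetry fails for $\CL((6,4,5),3)$. We show in Section~\ref{sec:short} that this is the typical behaviour in the range $l\le\min_i a_i<2l$ when $s\ge3$. The compositions in this range that retain the symmetry lie on finitely many hyperplanes. If just one part is smaller than $2l$, they are exactly the compositions that are fixed by a reflection of the cycle.
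\end{rmk}

\section{Background}

Chainlink polytopes grew out of the study of fences. Given a composition $\bar c=(c_1,\ldots,c_{2k})$, the \emph{circular fence} $\bar F(\bar c)$ is the poset obtained from a cycle by letting the first $c_1$ edges go up, the next $c_2$ go down, and so on. Its \emph{rank polynomial} counts lower ideals by size. Kantarc\i{} O\u{g}uz and Ravichandran \cite{KR} showed that this polynomial is symmetric, and Elizalde and Sagan \cite{ES} found a bijective proof. When every descending run has length one, the ideals are the lattice points of a chainlink polytope with $l=1$. The theorem of \cite{KOR} extends the symmetry to all dilates of these polytopes. It is proved with the $2\times2$ rank matrices of \cite{K}, and the proof does not produce a map between the sections.

When does an equality of Ehrhart functions come from a map? Two rational polytopes are \emph{$GL_s(\Z)$-equidecomposable} if they have finite partitions into relatively open rational simplices that correspond under elements of $GL_s(\Z)\ltimes\Z^s$. This implies Ehrhart-equivalence. Haase and McAllister \cite{HM} asked about the converse and proved it up to a dilation, and chainlink sections were proposed as a test case in \cite[Section 7]{KOR}. For lattice polytopes the question was settled in dimension three by Erbe, Haase and Santos \cite{EHS}, and in general in a recent preprint.

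\begin{thm}[Liu, Tang and Tao \cite{LTT}]
Ehrhart-equivalent lattice polytopes in $\R^s$ are $GL_s(\Z)$-equidecomposable.
\end{thm}

For rational polytopes the converse is false, as Turner and Wu \cite{TW} showed. The sections considered in \cite{KOR} are in general only half-integral, so the theorem above applies to them after doubling. Theorem~\ref{thm:cut} needs no dilation and treats all heights $t$ with one map. It also moves the pieces rigidly, so that complementary sections are scissors congruent in the classical sense too. The closest precedent for our map is the bijection of \cite{ES}, which also works block by block, on lattice points and for $l=1$. Piecewise linear maps have been used to explain Ehrhart coincidences for other sliced polytopes in \cite{AHZ,CHZ}.

Less was known about inequalities. By \cite[Theorem 5.1]{KOR}, rank polynomials of circular fences are unimodal apart from one family. This gives the case $l=k=1$ of Theorem~\ref{thm:mono}. For larger $l$, the authors noticed that $\CL((2l,2l),l)$ appears to have $l+1$ modes, and asked for the largest possible number of modes and the cases that attain it \cite[Section 7]{KOR}. Corollary~\ref{cor:modes} gives the answer.

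We prove Theorem~\ref{thm:cut} in Section~\ref{sec:cut}. In Section~\ref{sec:mat} we follow \cite{K,KOR} in writing rank polynomials as traces and extracting recurrences, though with different matrices. Theorem~\ref{thm:mono} is proved in Section~\ref{sec:uni}. There we use the classical translation of unimodality into positivity of $SL_2$ characters; see \cite{St}. Our proofs do not depend on the theorems quoted in this section.

\section{Dissecting Chainlink Polytopes}\label{sec:cut}

\subsection{The dissection}
We prove a statement that is somewhat more general than Theorem~\ref{thm:cut}, which is the case of empty $\bar w$. The choice $\bar w=(l,\ldots,l)$ gives the stretched chainlink polytopes of \cite[Section 5.2]{KOR}.

\begin{thm}\label{thm:cutgen}
Let $l\ge0$ be real, and let $\bar w$ be any palindromic sequence of positive integers, possibly empty. The conclusions of Theorem~\ref{thm:cut} hold for every composition
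\[
\bar a=(c_1,\bar w,c_2,\bar w,\ldots,c_k,\bar w)\qquad\text{with }2l\le\min_j c_j.
\]
\end{thm}

\begin{proof}
Call the positions of the $c_j$ \emph{marked}. Let $\bar b$ be obtained from $\bar a$ by lowering every $c_j$ to $\min_j c_j$. If $p$ and $r$ are marked, then $\bar b$ is invariant under the reflection $i\mapsto p+r-i$.

Put $f(u)=\max(l-u,0)$. For $x\in\R^s_{\ge0}$ and $e\in\Z^s_{\ge0}$ define
\[
\lambda_i^\pm(x)=x_i+f(x_{i\pm1}),\qquad
X_e^\pm=\{x\in\R_{\ge0}^s\mid \max(0,\lceil\lambda_i^\pm(x)\rceil-b_i)=e_i\text{ for all }i\}.
\]
The polytope $P=\CL(\bar a,l)$ is the subset of $\R^s_{\ge0}$ on which $\lambda_i^+\le a_i$ for all $i$. With $y=\bar a-x$, the inequality $x_{i-1}-x_i\le a_{i-1}-l$ becomes $y_i-y_{i-1}\le a_i-l$. So $\bar a-P$ is the subset on which $\lambda_i^-\le a_i$ for all $i$, and we have finite partitions
\begin{equation}\label{eq:partition}
P=\bigsqcup_{0\le e\le\bar a-\bar b}X_e^+,\qquad
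\bar a-P=\bigsqcup_{0\le e\le\bar a-\bar b}X_e^-.
\end{equation}
We will carry each $X_e^+$ onto $X_e^-$. For a permutation $\sigma$, write $x^\sigma=(x_{\sigma(1)},\ldots,x_{\sigma(s)})$.

For $e=0$, take $\sigma(j)=2-j$ and $m=0$. Then $\lambda_j^-(x^\sigma)=\lambda^+_{\sigma(j)}(x)$ and $b_{\sigma(j)}=b_j$, so $x\mapsto x^\sigma$ maps $X_0^+$ onto $X_0^-$.

Now let $e\ne0$. Its support $I$ consists of marked positions. Let $\mathbf 1_I$ be the indicator vector of $I$, and put $m=e-\mathbf 1_I$. We claim that
\begin{equation}\label{eq:translate}
X_e^\pm=X_{\mathbf 1_I}^\pm+m.
\end{equation}
Indeed, if $x$ belongs to either side, then $x_i-m_i>b_i-l\ge l$ for $i\in I$, because $f\le l$ on $\R_{\ge0}$. Thus $x$ and $x-m$ are both nonnegative, and $f(x_i-m_i)=f(x_i)$ for every $i$. It follows that $\lambda^\pm(x-m)=\lambda^\pm(x)-m$, so $x$ belongs to the other side too.

View $I$ as an $s$-periodic subset of $\Z$. For consecutive elements $p<r$ of this set, define
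\[
\sigma(j)=p+r-j\qquad(p<j\le r).
\]
This sends $(p,r]$ onto $[p,r)$. It therefore induces a permutation of $\Z/s\Z$, which preserves $I$ and $\bar b$. We have $\sigma(j-1)=\sigma(j)+1$ unless $j=p+1$, and in that case $\sigma(j-1)$ and $\sigma(j)+1$ both lie in $I$. Consequently
\[
\lambda_j^-(x^\sigma)=\lambda_{\sigma(j)}^+(x)\qquad\text{for all }j
\]
on the set $\{x\in\R^s_{\ge0}\mid x_i\ge l\text{ for }i\in I\}$. This set is invariant under $x\mapsto x^\sigma$ and contains both $X^+_{\mathbf 1_I}$ and $X^-_{\mathbf 1_I}$. Hence $x\mapsto x^\sigma$ maps the first of these onto the second.

By \eqref{eq:translate}, the map $x\mapsto(x-m)^\sigma+m$ carries $X_e^+$ onto $X_e^-$. By \eqref{eq:partition}, the formula
\[
\Phi(x)=\bar a-m-(x-m)^\sigma\qquad(x\in X_e^+)
\]
defines a bijection of $P$ of the required form. It sends the section at height $t$ onto the section at height $n-t$. Finally, if $l$ and $t$ are rational, then the section of $X_e^+$ at height $t$ is a rational polyhedral set, and so a finite disjoint union of relatively open rational simplices.
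\end{proof}

\begin{example}
Take $\bar a=(6,4,5)$ and $l=2$, so that $\bar b=(4,4,4)$. The point $x=(5,1,5)$ at height $11$ has $\lambda^+(x)=(6,1,5)$. It lies in the piece with $e=(2,0,1)$, $I=\{1,3\}$ and $m=(1,0,0)$. On this piece $\Phi(x)=(5-x_3,4-x_2,6-x_1)$, and our point goes to $(0,3,1)$, at height $4$.
\end{example}

\subsection{Polyhedral models for circular fences}
The question of whether every circular fence has a polyhedral model with symmetric sections was left open in \cite[Section 3.2]{KOR}. Allowing a fractional link number provides one.

\begin{corollary}
Given $\bar c=(c_1,\ldots,c_{2k})$, let $\bar a=(c_1+1,1^{c_2-1},\ldots,c_{2k-1}+1,1^{c_{2k}-1})$, where $1^j$ denotes $j$ parts equal to $1$. The ideals of $\bar F(\bar c)$ of size $t$ correspond to the lattice points of $\CL^t(\bar a,\frac12)$. This rational polytope is $GL_s(\Z)$-equidecomposable with $\CL^{n-t}(\bar a,\frac12)$.
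\end{corollary}

\begin{proof}
Deleting the descending edges of the cycle leaves chains with $a_1,\ldots,a_s$ elements. The deleted edges place the top of each chain above the bottom of the next. An ideal is thus given by the numbers $x_i$ of its elements in each chain, subject to the condition that $x_i=a_i$ forces $x_{i+1}\ge1$. For lattice points of the box, this condition reads $x_i-x_{i+1}\le a_i-\frac12$. Theorem~\ref{thm:cut} applies with $l=\frac12$.
\end{proof}

\section{Rank Polynomials and Characters}\label{sec:mat}

From now on $l$ is a positive integer and $h=2l$. A composition is \emph{admissible} if all its parts are at least $h$. We write $r_t$ for the number of lattice points of $\CL^t(\bar a,l)$, and work with the centred rank polynomial
\[
F(\bar a)=\sum_t r_tz^{2t-n}.
\]
For $k\in\Z$ let $\chi_k=(z^{k+1}-z^{-k-1})/(z-z^{-1})$. In particular $\chi_{-1}=0$. The characters $\chi_0,\chi_1,\ldots$ form a basis of the ring $\Lambda$ of integer Laurent polynomials invariant under $z\mapsto z^{-1}$. We have
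\begin{equation}\label{eq:hookchi}
\chi_a\chi_c=\chi_{a+c}+\chi_{a-1}\chi_{c-1}\qquad(a,c\in\Z),
\end{equation}
and hence the Clebsch--Gordan rule $\chi_a\chi_c=\chi_{a+c}+\chi_{a+c-2}+\cdots+\chi_{|a-c|}$ for $a,c\ge0$.

Write $f\succeq f'$ if $f-f'$ is a nonnegative combination of $\chi_0,\chi_1,\ldots$. Such inequalities may be multiplied by any element $\succeq0$. If $F(\bar a)\in\Lambda$, then
\[
F(\bar a)=\sum_{0\le t\le n/2}\mu_t\,\chi_{n-2t},\qquad\text{where }\mu_t=r_t-r_{t-1}.
\]
So $F(\bar a)\succeq0$ says precisely that $(r_t)$ is symmetric and unimodal.

\subsection{Matrix Formulation}
Define
\[
T=\sum_{\substack{u,v\ge0\\u+v\le l-1}}z^{2(v-u)}=\sum_{\substack{0\le r\le l-1\\ r\equiv l-1\ (\mathrm{mod}\ 2)}}\chi_{2r}.
\]
The two sums agree, since in both the coefficient of $z^{2j}$ is $\max(0,\lceil(l-|j|)/2\rceil)$. For arbitrary integers $a,a_1,\ldots,a_s$, put
\[
M_a=\begin{bmatrix}\chi_a&-z^aT\\ z^{-a}&0\end{bmatrix},\qquad
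R(a_1,\ldots,a_s)=\tr(M_{a_1}\cdots M_{a_s}).
\]

A lattice point $x$ of the box $\prod_i[0,a_i]$ \emph{violates link $i$} if $x_i-x_{i+1}\ge a_i-l+1$. For $V\subseteq\Z/s\Z$, let $W_V$ be the sum of $z^{2(x_1+\cdots+x_s)-n}$ over the lattice points of the box that violate every link in $V$. Call $V$ \emph{sparse} if it has no two consecutive elements.

\begin{prop}\label{prop:trace}
If $s\ge2$ and $\min_i a_i\ge l$, then
\begin{equation}\label{eq:trace}
F(\bar a)=R(\bar a)+\sum_{V\text{ not sparse}}(-1)^{|V|}W_V.
\end{equation}
Links $i-1$ and $i$ can be violated together only if $a_i\le 2l-2$. In particular, $F(\bar a)=R(\bar a)$ for admissible $\bar a$.
\end{prop}

\begin{proof}
By inclusion--exclusion, $F(\bar a)=\sum_V(-1)^{|V|}W_V$. With $u=a_i-x_i$ and $v=x_{i+1}$, link $i$ is violated exactly when $u+v\le l-1$. For sparse $V$ the pairs $\{i,i+1\}$, $i\in V$, are disjoint, so
\[
(-1)^{|V|}W_V=\prod_{i\in V}\bigl(-z^{a_i-a_{i+1}}T\bigr)\prod_{j\,:\,j-1,\,j\notin V}\chi_{a_j}.
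\]
This is the term of the trace in which the summation index between $M_{a_i}$ and $M_{a_{i+1}}$ equals $2$ exactly for $i\in V$. The other terms of the trace vanish, and \eqref{eq:trace} follows. A point violating links $i-1$ and $i$ satisfies $a_i-l+1\le x_i\le l-1$, which gives the second claim.
\end{proof}

\subsection{Recurrence Relations}

\begin{lemma}\label{lem:rec}
For all integers $a,b,c$ and every sequence $X$ of integers, possibly empty,
\begin{align}
R(a+1,X)+R(a-1,X)&=\chi_1R(a,X),\label{eq:id1}\\
R(a,c,X)&=R(a+c,X)+R(a-1,c-1,X),\label{eq:id2}\\
R(a,b,c,X)&=\chi_bR(a,c,X)-T\,R(a-b+c,X).\label{eq:id3}
\end{align}
Moreover, every value of $R$ lies in $\Lambda$.
\end{lemma}

\begin{proof}
All three identities hold before taking traces. The first can be checked entry by entry. For the second we use
\[
M_aM_c=\begin{bmatrix}\chi_a\chi_c-z^{a-c}T&-z^c\chi_aT\\ z^{-a}\chi_c&-z^{c-a}T\end{bmatrix},
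\]
together with \eqref{eq:hookchi} and $\chi_k=z^{\pm k}+z^{\mp1}\chi_{k-1}$. For the third, put $k=a-b$ and compute
\[
M_a(\chi_b\,\mathrm{Id}-M_b)M_c=T\begin{bmatrix}z^k&z^{-1}\chi_{k-1}\\0&z^{-k}\end{bmatrix}M_c=TM_{k+c}.
\]
Finally, $R(a)=\chi_a$ and $R(a,c)=\chi_a\chi_c-T(z^{a-c}+z^{c-a})$ lie in $\Lambda$. The general case follows from \eqref{eq:id3} by induction.
\end{proof}

\subsection{Two and Three Parts}
Put $q=z^2$ and expand $\Gamma=T+q/(1-q)^2=\sum_ug(u)q^u$. Then
\[
g(u)=\begin{cases}0&u\le-l,\\ \lceil(u+l)/2\rceil&|u|\le l,\\ u&u\ge l.\end{cases}
\]
The differences $g(u)-g(u-1)$ are $0$ or $1$, and $g(u)-g(-u)=u$. Substituting $z^a\chi_a=(1-q^{a+1})/(1-q)$ in the traces gives
\begin{align*}
z^nR(a,c)&=\frac{1+q^{n+2}}{(1-q)^2}-\Gamma\,(q^a+q^c),\\
(1-q)z^nR(a,b,c)&=\frac{1-q^{n+3}}{(1-q)^2}-\Gamma\,(q^a+q^b+q^c-q^{a+b+1}-q^{a+c+1}-q^{b+c+1}).
\end{align*}
In particular, $R(a,b,c)$ does not depend on the order of its arguments. For admissible compositions and $-1\le t\le n$, we read off
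\begin{align}
r_t(a,c)&=t+1-g(t-a)-g(t-c),\label{eq:two}\\
\mu_t(a,b,c)&=t+1-g(t-a)-g(t-b)-g(t-c)\label{eq:three}\\
&\qquad+g(t-a-b-1)+g(t-a-c-1)+g(t-b-c-1).\notag
\end{align}

\section{Unimodality and the Number of Modes}\label{sec:uni}

\subsection{Multimodality}
A \emph{mode} of a finite sequence is a maximal run of equal terms that are larger than the terms adjacent to the run.

\begin{prop}\label{prop:two}
Let $h\le a\le c$ and $d=c-a$. If $d$ is even and $d<h$, then the sequence $r_t(a,c)$ has exactly $l+1-d/2$ modes. Otherwise $R(a,c)\succeq0$.
\end{prop}

\begin{proof}
Let $\gamma(u)=g(u)-g(u-1)$. By \eqref{eq:two}, $\mu_t=1-\gamma(t-a)-\gamma(t-c)$ for $0\le t\le n/2$. If $t\le c-l$, then $\gamma(t-c)=0$ and $\mu_t\ge0$.

The range $c-l<t\le n/2$ is empty unless $d<h$. In this range $t-a$ and $t-c$ lie strictly between $-l$ and $l$, where $\gamma(u)=1$ exactly when $u+l$ is odd. Thus $\mu_t=0$ if $d$ is odd, and $\mu_t=(-1)^{t-c+l}$ if $d$ is even. In the even case, symmetry shows that there is one mode at each of $c-l,c-l+2,\ldots,a+l$, and no other.
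\end{proof}

\subsection{Inequalities Between Characters}
The obstacle to an induction on $s$ is the minus sign in \eqref{eq:id3}. We will split multiplication by $\chi_h$ into two positive operators, and show that one of them is enough to absorb the negative term.

Define linear operators on $\Lambda$ by $E\chi_k=\chi_{k+1}$ and $L\chi_k=\chi_{k-1}$ for $k\ge0$. Both preserve $\succeq$, and $LE$ is the identity. For $b\ge0$, the Clebsch--Gordan rule says that $\chi_bf=\sum_{i=0}^bE^{b-i}L^if$. It follows that
\begin{equation}\label{eq:L}
L(\chi_bf)=\chi_{b-1}f+L^{b+1}f\succeq\chi_{b-1}f\qquad\text{if }f\succeq0.
\end{equation}
Put $p=l-1$. Taking $b=h$ and splitting the sum after $i=l$, we get
\begin{equation}\label{eq:split}
\chi_hf=Af+Bf,\qquad\text{where}\quad Af=E^l(\chi_lf),\quad Bf=\chi_p\cdot L^{l+1}f.
\end{equation}
The operators $A$ and $B$ also preserve $\succeq$.

\begin{lemma}\label{lem:key}
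For integers $y\ge-1$ and $J\ge0$, we have $\chi_p\chi_{p+J}\chi_{y+J}\succeq T\chi_{y+2J}$.
\end{lemma}

\begin{proof}
Both sides vanish if $(y,J)=(-1,0)$. Otherwise $y+J\ge0$ and $w=y+2J\ge0$. Fix $j\ge0$ with the parity of $w$, and put $v=\min(j,w)$. We compare coefficients of $\chi_j$.

On the right, the coefficient counts the integers $r\equiv p\pmod 2$ with $|j-w|/2\le r\le\min(p,(j+w)/2)$. We may assume that this interval is nonempty. It then contains
\[
\nu=1+\min(p-|j-w|/2,\ v)
\]
integers, so the coefficient is at most $\lceil\nu/2\rceil$.

On the left, the coefficient counts the integers $\rho\equiv p+w\pmod 2$ with
$\max(|p-y|,|p-j|)\le\rho\le p+v$. Both endpoints have the right parity, so the coefficient is at least
\[
1+\tfrac12\min(v+y,\ v+j,\ v+2p-y,\ v+2p-j).
\]
We have $v+j\ge2v$. Since $y\le w$, the last two entries are at least $2p-|j-w|$. So each of the last three entries gives a bound of at least $\nu$. The first gives $1+(v+y)/2\ge(v+1)/2\ge\nu/2$. As the coefficient is an integer, it is at least $\lceil\nu/2\rceil$.
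\end{proof}

The next lemma will supply the inductive step.

\begin{lemma}\label{lem:step}
Let $f_0,f_1,\ldots\succeq0$ be an infinite sequence with $f_{i+1}+f_{i-1}=\chi_1f_i$ for all $i\ge1$. Then for every $J\ge0$,
\begin{equation}\label{eq:step}
B\Bigl(Af_0+\sum_{i=1}^Jf_{h+2i}\Bigr)\succeq Tf_{2J}.
\end{equation}
\end{lemma}

\begin{proof}
Put $G=f_1-Ef_0$. Then $f_i=E^if_0+\chi_{i-1}G$ for all $i\ge0$, because both sides satisfy the recurrence and they agree for $i=0,1$. For $i\ge1$, the coefficient of $\chi_0$ in $f_i$ is therefore the coefficient of $\chi_{i-1}$ in $G$. Hence $G\succeq0$. By linearity, it is enough to prove \eqref{eq:step} for the sequences $f_i=\chi_{y+i}$ with $y\ge0$, and for $f_i=\chi_{i-1}G$.

In the first case, \eqref{eq:L} and \eqref{eq:hookchi} give
\[
L^{l+1}\Bigl(A\chi_y+\sum_{i=1}^J\chi_{y+h+2i}\Bigr)\succeq\chi_p\chi_y+\sum_{i=1}^J\chi_{p+y+2i}=\chi_{p+J}\chi_{y+J}.
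\]
In the second case $f_0=0$, and they give
\[
L^{l+1}\Bigl(\sum_{i=1}^J\chi_{h+2i-1}G\Bigr)\succeq\sum_{i=1}^J\chi_{p-1+2i}\,G=\chi_{p+J}\chi_{J-1}G.
\]
Now multiply by $\chi_p$ and apply Lemma~\ref{lem:key}, with $y=-1$ in the second case.
\end{proof}

For the base of the induction we need one more linear operator. For $w\ge0$, let $\Psi\chi_w$ be the sum of the $\chi_r$ with $r\equiv w\pmod2$ and $\max(h,w+2)\le r\le w+h$.

\begin{lemma}\label{lem:psi}
If $f\succeq0$, then $B\Psi f\succeq Tf$.
\end{lemma}

\begin{proof}
We may take $f=\chi_w$. Then $L^{l+1}\Psi f$ is the sum of the $\chi_\rho$ with $\rho\equiv w+p\pmod 2$ and $\max(p,w-p)\le\rho\le w+p$. If $w\ge2p$, put $y=w$. Otherwise let $y\in\{-1,0\}$ have the parity of $w$. With $J=(w-y)/2$, the sum equals $\chi_{p+J}\chi_{y+J}$, and Lemma~\ref{lem:key} applies.
\end{proof}

\subsection{Unimodality}
For an admissible composition $(a,c,X)$, define
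\[
\delta(a,c,X)=B\,R(a,c,X)-T\,R(a+c-h,X).
\]
By \eqref{eq:id3} and \eqref{eq:split},
\begin{equation}\label{eq:insert}
R(a,h,c,X)=A\,R(a,c,X)+\delta(a,c,X).
\end{equation}
We will prove $R\succeq0$ and $\delta\succeq0$ together. Because of Proposition~\ref{prop:two}, the induction has to start at three parts.

\begin{lemma}\label{lem:base1}
If $(a,b,c)$ is admissible, then $R(a,b,c)\succeq0$.
\end{lemma}

\begin{proof}
We may assume $a\le b\le c$. If $b>h$, we use $R(a,b,c)=R(a,b+c)+R(a,b-1,c-1)$. The first term is $\succeq0$ by Proposition~\ref{prop:two}, since $b+c-a\ge h$. By induction on $n$, only the case $a=b=h$ remains. For $0\le t\le n/2=h+c/2$, formula \eqref{eq:three} then gives
\[
\mu_t\ge t+1-2g(t-h)-g(t-c)+g(t-2h-1).
\]
If $t\le l$, the right side is $t+1$. If $l<t\le3l$, then $2g(t-h)\le t-l+1$ and $g(t-c)\le g(l)=l$, so $\mu_t\ge0$. If $t>3l$, then $g(t-h)=t-h$. Using $t-c\le2h-t$ and $g(u)=u+g(-u)$, we obtain
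\[
\mu_t\ge2h+1-t-g(2h-t)+g(t-2h-1)=g(2h+1-t)-g(2h-t)\ge0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:base2}
If $(a,c,e)$ is admissible, then $\delta(a,c,e)\succeq0$.
\end{lemma}

\begin{proof}
We first reduce to the case $e=h$. As $\delta(a,c,e)=\delta(c,a,e)$, we may assume $a\le c$. If $c>h$ and $e>h$, then \eqref{eq:id2} gives
\[
\delta(a,c,e)=\delta(a,c+e)+\delta(a,c-1,e-1).
\]
Here $R(a,c+e)\succeq0$ by Proposition~\ref{prop:two}, and its coefficients $\mu_0,\ldots,\mu_{l-1}$ equal $1$ by \eqref{eq:two}. Thus $R(a,c+e)\succeq\Psi\chi_{n-h}$, and $\delta(a,c+e)\succeq0$ by Lemma~\ref{lem:psi}. By induction on $n$ we may assume that $e=h$ or $a=c=h$. Since $\delta(h,h,e)=\delta(h,e,h)$, it suffices to treat $e=h$ and $a\le c$.

Define $N(t)=t+1-g(t-h)$ for $t\ge0$, and $N(t)=0$ for $t<0$. This function is nondecreasing, and equals $t+1$ for $0\le t\le l$. By \eqref{eq:two},
\[
R(a+c-h,h)\preceq H:=\sum_{0\le t\le(a+c)/2}\bigl(N(t)-N(t-1)\bigr)\chi_{a+c-2t},
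\]
and $H\succeq0$. By Lemma~\ref{lem:psi}, it is enough to show that $R(a,c,h)\succeq\Psi H$.

The coefficient of $\chi_{a+c+h-2t}$ in $\Psi H$ is $N(t)-N(t-l)$ if $0\le t\le(a+c)/2$, and is zero otherwise. In view of Lemma~\ref{lem:base1}, we only need to consider $t$ in this range. Put $u=t-a$. Then $t-c\le-|u|$ and $t-l\ge u+l$. By \eqref{eq:three},
\[
\mu_t(a,c,h)\ge N(t)-g(u)-g(-|u|)+g(u-h-1).
\]
So it suffices to prove that
\[
g(u)+g(-|u|)-g(u-h-1)\le N(u+l).
\]
There are four cases.
\begin{itemize}
\item If $u\le-l$, the left side is zero.
\item If $-l<u\le0$, it is $2g(u)\le u+l+1=N(u+l)$.
\item If $0<u\le l$, it is $g(u)+g(-u)\le l+1=N(l)\le N(u+l)$.
\item If $u>l$, it is $u-g(u-h-1)=N(u-1)\le N(u+l)$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
We show by induction on $s\ge3$ that $R\succeq0$ and $\delta\succeq0$ for all admissible compositions with $s$ parts. Lemmas~\ref{lem:base1} and~\ref{lem:base2} cover $s=3$. Assume the claim for $s$, and let $(a,c,X)$ be admissible with $s+1$ parts. Put
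\[
J=\min(a,c)-h,\qquad b=\max(a,c)-J,\qquad f_i=R(b+i,X)\quad(i\ge0).
\]
Then $b\ge h$ and $a+c=b+h+2J$. By the inductive hypothesis and \eqref{eq:id1}, the sequence $(f_i)$ satisfies the assumptions of Lemma~\ref{lem:step}.

Up to rotation, $(a-J,c-J,X)$ arises from $(b,X)$ by inserting a part $h$ between two cyclically adjacent parts. So \eqref{eq:insert} and the inductive hypothesis on $\delta$ give $R(a-J,c-J,X)\succeq Af_0$. Applying \eqref{eq:id2} $J$ times, we find
\[
R(a,c,X)=R(a-J,c-J,X)+\sum_{i=1}^Jf_{h+2i}\succeq Af_0+\sum_{i=1}^Jf_{h+2i}\succeq0.
\]
Now apply $B$. By Lemma~\ref{lem:step},
\[
B\,R(a,c,X)\succeq Tf_{2J}=T\,R(a+c-h,X).
\]
This says that $\delta(a,c,X)\succeq0$, and the induction is complete.

By Proposition~\ref{prop:trace}, the sequence $(r_t)$ is symmetric and unimodal, which is the theorem for $k=1$. The general case follows because $k\,\CL^t(\bar a,l)=\CL^{kt}(k\bar a,kl)$, and $(k\bar a,kl)$ again satisfies the hypothesis.
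\end{proof}

For $s=1$ the sequence $(r_t)$ is constant. Theorem~\ref{thm:mono} and Proposition~\ref{prop:two} therefore give the following.

\begin{corollary}\label{cor:modes}
If $2l\le\min_i a_i$, then $(r_t)$ has at most $l+1$ modes, with equality exactly when $\bar a=(a,a)$. It has more than one mode exactly when $\bar a=(a,c)$ with $|a-c|\in\{0,2,\ldots,2l-2\}$.
\end{corollary}

\section{Chainlink Polytopes with Short Parts}\label{sec:short}

We now look at what happens beyond the bound on the link number. Call an index $i$ \emph{short} if $a_i<2l$. We say that $\CL(\bar a,l)$ has \emph{symmetric sections} if $\CL^t(\bar a,l)$ and $\CL^{n-t}(\bar a,l)$ are Ehrhart-equivalent for every integer $t$. There is a trivial way for this to happen. If $\bar a$ is fixed by a reflection $i\mapsto j-i$, then $x\mapsto(a_i-x_{j-i})_i$ maps the polytope to itself and exchanges complementary sections.

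\begin{thm}\label{thm:short}
Let $s\ge3$ and $l\le\min_i a_i<2l$.
\begin{enumerate}
\item If $\CL(\bar a,l)$ has symmetric sections, then the numbers
\[
\alpha=\min_{i\text{ short}}(2a_i+a_{i-1})\qquad\text{and}\qquad\beta=\min_{i\text{ short}}(2a_i+a_{i+1})
\]
are equal.
\item If $1$ is the only short index, then $\CL(\bar a,l)$ has symmetric sections if and only if $(a_2,\ldots,a_s)$ is a palindrome.
\end{enumerate}
\end{thm}

\begin{proof}
The reflection above proves sufficiency in (2). Suppose now that the sections are symmetric. After replacing $(\bar a,l)$ with $(3\bar a,3l)$, we may assume that $l$ and all $a_i$ are divisible by $3$, and that $r_t=r_{n-t}$ whenever $3\mid t$. A short index then has $a_i\le2l-3$. Let $W=\sum_t\omega_tz^{2t-n}$ be the sum over non-sparse sets in \eqref{eq:trace}. Since $R(\bar a)\in\Lambda$,
\begin{equation}\label{eq:omega}
\omega_t=\omega_{n-t}\qquad\text{whenever }3\mid t.
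\end{equation}

(1) A point contributes to $W$ only if it violates links $i-1$ and $i$ for some short $i$. For a given short $i$, the unique such point of least coordinate sum has
\[
x_{i-1}=a_{i-1}+a_i-2l+2,\qquad x_i=a_i-l+1,
\]
and all other coordinates zero. It violates no other link, so it contributes with coefficient $+1$. Hence the least $t$ with $\omega_t\ne0$ is $\alpha-3l+3$. The substitution $x\mapsto\bar a-x$ reverses the direction of the links, so the least $t$ with $\omega_{n-t}\ne0$ is $\beta-3l+3$. Both numbers are divisible by $3$, and \eqref{eq:omega} forces $\alpha=\beta$.

(2) Let $K(b_1,\ldots,b_m)$ be the upper left entry of $M_{b_1}\cdots M_{b_m}$, with $K=1$ for $m=0$. Suppose that the $b_i$ are at least $2l$. The argument of Proposition~\ref{prop:trace} shows that $K$ is the centred generating function of the lattice points of $\prod_i[0,b_i]$ that violate none of the links $1,\ldots,m-1$. So its coefficients are nonnegative and its extreme exponents are $\pm\sum_ib_i$. For $m\ge2$, computing the lower right entry of the product gives
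\begin{equation}\label{eq:strip}
K(b_1,\ldots,b_m)=R(b_1,\ldots,b_m)+z^{b_m-b_1}T\,K(b_2,\ldots,b_{m-1}).
\end{equation}

The sets $V$ that contribute to $W$ consist of the links $s$ and $1$, together with a sparse subset of $\{3,\ldots,s-2\}$. Put $\kappa=2l-2-a_1\ge1$. In the coordinates $\xi=x_1-a_1+l-1$ and $\eta=x_s-a_s+\kappa$, links $s$ and $1$ are both violated exactly when $0\le x_2\le\xi\le\eta\le\kappa$. Therefore
\[
W=z^{a_s-a_2}\,S\,K(a_3,\ldots,a_{s-1}),\qquad S=\sum_{0\le v\le\xi\le\eta\le\kappa}z^{2(v+\xi+\eta)-3\kappa}.
\]
The polynomial $S$ lies in $\Lambda$, and has positive coefficients at all the exponents $3\kappa,3\kappa-2,\ldots,-3\kappa$.

Suppose that $(a_2,\ldots,a_s)$ is not a palindrome. Let $j\ge0$ be least with $d=a_{s-j}-a_{2+j}\ne0$, so that $|d|\ge3$. Using \eqref{eq:strip} $j$ times, we see that $W-z^dQ\in\Lambda$, where
\[
Q=S\,T^jK(a_{3+j},\ldots,a_{s-1-j}).
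\]
The extreme exponents of $Q$ are $\pm D$ for some $D$, and its coefficients at $\pm D$, $\pm(D-2)$ and $\pm(D-4)$ are positive. It follows that
\[
W(z)-W(z^{-1})=z^dQ(z)-z^{-d}Q(z^{-1})
\]
has nonzero coefficients at $D+|d|$, $D+|d|-2$ and $D+|d|-4$, because one of the two terms on the right has no exponent above $D-|d|$. Thus $\omega_t\ne\omega_{n-t}$ for three consecutive integers $t$, contradicting \eqref{eq:omega}.
\end{proof}

\begin{corollary}
Let $s=3$ and $l\le\min_i a_i$. Then $\CL(\bar a,l)$ has symmetric sections if and only if $2l\le\min_i a_i$ or two of the parts are equal.
\end{corollary}

\begin{proof}
Sufficiency follows from Theorem~\ref{thm:cut} or from a reflection. Suppose that the parts are distinct and the smallest is less than $2l$. Among the six numbers $2a_i+a_j$ with $i\ne j$, the minimum is attained only once, with $a_i$ the smallest part. It therefore equals exactly one of $\alpha$ and $\beta$, and Theorem~\ref{thm:short}(1) applies.
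\end{proof}

\section{Remarks and further work}

We close with three problems that our methods leave open.

\begin{itemize}
\item \textbf{Continuity:} The map $\Phi$ is built piece by piece, with no attempt to match the pieces along their boundaries. When are complementary sections related by a piecewise unimodular homeomorphism, for instance by combinatorial mutations as in \cite{CHZ}?

\item \textbf{Symmetric Chains:} The lattice points of $\CL(\bar a,l)$ form a distributive lattice under the coordinatewise order. Theorem~\ref{thm:mono} compares the sizes of its ranks, but gives no matchings between them. Is there a symmetric chain decomposition when $s\ge3$ and $2l\le\min_i a_i$?

\item \textbf{Several Short Parts:} Theorem~\ref{thm:cutgen} gives polytopes with symmetric sections, many short parts and no reflection symmetry. So the dichotomy in Theorem~\ref{thm:short}(2) does not extend to all compositions. We do not know the full classification for $s\ge4$.
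\end{itemize}

\end{document}
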